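# On the Total Decoding Complexity of LDPC Codes for Parallel Channels: One Iteration Achieves Capacity

Claude

*Autonomous unpublished manuscript*

*Abstract* — **Low-density parity-check (LDPC) codes that operate at a fraction $1-\varepsilon$ of capacity need at least $K_2\ln\frac1\varepsilon-O(1)$ edges per information bit, which bounds the cost of each decoding iteration. This paper shows that the entire decoding can be done at that cost. For arbitrary parallel memoryless binary-input output-symmetric (MBIOS) channels, we construct LDPC ensembles with $K_2\ln\frac1\varepsilon+O(\ln\ln\frac1\varepsilon)$ edges per information bit that are decoded by a single, serially scheduled sum-product iteration. A further $O(1)$ one-bit messages per bit make the bit error probability vanish. The result is applied to punctured LDPC codes.**

## I. Introduction

This paper concerns the amount of work that message-passing decoding needs near capacity. Building on Gallager [2] and on [3, 4], Sason and Wiechman [1, Theorem IV.1] proved that LDPC ensembles which achieve a fraction $1-\varepsilon$ of the capacity of parallel MBIOS channels have complexity at least $K_1+K_2\ln\frac1\varepsilon$ per information bit *and per iteration*. This leaves two questions. Can the coefficient $K_2$ be attained? How much more does the whole decoding cost?

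Both answers are known for the binary erasure channel (BEC). There each edge needs to be used only once [5], and right-regular ensembles attain $K_2$ [3]. For other channels, the logarithmic order was attained in [3] under maximum-likelihood (ML) decoding. Khandekar and McEliece [6] conjectured that message passing costs about $\frac1\varepsilon\ln\frac1\varepsilon$ operations per bit in general, the factor $\frac1\varepsilon$ being the number of iterations. Such a lower bound on the number of flooding iterations was proved for standard ensembles on the BEC in [7].

Spatially coupled LDPC codes achieve the capacity of every MBIOS channel under sum-product decoding [8]. With punctured bits the degrees can stay bounded, as shown for the BEC in [9] and recently for all MBIOS channels by Kasai [10]. These results do not bound the number of iterations. Outside the class of LDPC codes, pruned polar codes need $O(\ln\ln\frac1\varepsilon)$ operations per bit [12], by using intermediate variables that are not transmitted. For unpunctured LDPC codes on channels other than erasure channels, we know of no earlier bound on the total work that is smaller than a power of $\frac1\varepsilon$.

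The main result answers both questions for all MBIOS channels. The coefficient $K_2$ is attained, and one iteration is enough. The factor $\frac1\varepsilon$ in the conjectured complexity therefore disappears once the graph and the schedule are designed together.

The construction uses several known ideas. The ensembles are of multi-edge type [13, Chapter 7] and are terminated as in spatial coupling [8]. The schedule is serial, as in shuffled decoding [15]. Its nested timing and the use of the chain rule come from successive cancellation decoding [11], which was applied to products of single parity-check codes in [14]. The new ingredient is a graph in which each bit moves from the first position of its checks towards the last. The chain rule then forces density evolution to succeed.

Section II states the bounds, Section III proves them, and Section IV treats puncturing.

## II. Bounds on the Total Decoding Complexity for Parallel Channels

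Consider $J$ independent MBIOS channels $W_1,\dots,W_J$ with capacities $C_1,\dots,C_J$, where zero capacity is allowed. Asymptotically, a fraction $p_j>0$ of the code bits is sent over $W_j$. For a channel $\mathsf a$ with log-likelihood ratio (LLR) $l$, let
$$g_\nu(\mathsf a)\triangleq\mathbb E\tanh^{2\nu}(l/2),\qquad \nu\in\mathbb N .$$
For $0<\overline C<1$ and $0<g<1$ put
$$K_2(g)\triangleq\frac{1-\overline C}{\overline C\,\ln(1/g)},\qquad K_2(0)\triangleq0. \tag{1}$$
The coefficient in [1, Eq. (15)] is $K_2\big(\sum_jq_jg_1(W_j)\big)$, where $\overline C=\sum_jp_jC_j$ and $q_j$ is the fraction of edges attached to bits of channel $j$.

Let $\chi$ be the number of edges of the Tanner graph per information bit. A *one-iteration decoder* is a sum-product decoder in which each edge carries three messages: one from the variable node, one from the check node, and a second one from the variable node. Their order is fixed by the graph. These are the messages of the initialization and first iteration of a conventional decoder. The decoder below computes them with at most three additions and three two-operand check operations per edge, so its *total* work is $O(\chi)$ per information bit. Operations on LLRs are counted at unit cost, and bit error probabilities are averaged over all code bits.

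**Theorem II.1** Fix probability vectors $(p_j)$ and $(q_j)$ with all $p_j>0$, and numbers $0<\overline C<1$ and $0\le g<1$. For every sufficiently small $\varepsilon$ and every $\delta\in(0,\varepsilon]$, there is a sequence of LDPC ensembles, with block lengths tending to infinity, that has the following properties.

(a) The design rate is at least $(1-\varepsilon)\overline C$, and every check node has degree at most
$$d=\frac{\ln(1/\varepsilon)}{\ln(1/g)}+O\Big(\ln\ln\frac1\delta\Big),$$
where the first term is absent if $g=0$. Consequently
$$\chi\le K_2(g)\ln\frac1\varepsilon+O\Big(\ln\ln\frac1\delta\Big). \tag{2}$$

(b) Let $W_1,\dots,W_J$ be any MBIOS channels with $\sum_jp_jC_j\ge\overline C$ and $\sum_jq_jg_1(W_j)\le g$. A one-iteration decoder has asymptotic ensemble-average bit error probability at most $\delta$.

(c) On the same channels, this decoder can be followed by a hard-decision message-passing stage after which the bit error probability tends to zero. That stage sends on average at most five one-bit messages per code bit.

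The implied constants depend only on $(p_j)$, $(q_j)$, $\overline C$ and $g$.

For $g>0$ and $\delta=\varepsilon$, the edge fractions of these ensembles tend to $(q_j)$ as $\varepsilon\to0$. Thus (2) matches the coefficient of [1] for every choice of $(q_j)$. The bound in [1] is stated for unstructured ensembles. The next statement is the version for arbitrary graphs, and its proof is the argument of [1, 4].

**Theorem II.2** Let $\overline C=\sum_jp_jC_j\in(0,1)$ and $g_*\triangleq\min_jg_1(W_j)>0$. Suppose that a sequence of binary linear codes has rate at least $(1-\varepsilon)\overline C$ and vanishing bit error probability under some decoder. Then, for any choice of Tanner graphs,
$$\liminf\chi\ge K_2(g_*)\ln\frac1\varepsilon-O(1).$$

Taking $\delta=\varepsilon$ and concentrating $(q_j)$ on a channel that attains $g_*$ gives the following.

**Corollary II.1** Under the assumptions of Theorem II.2 on the channels, the least number of edges per information bit that allows reliable communication at a fraction $1-\varepsilon$ of capacity is
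$$K_2(g_*)\ln\frac1\varepsilon+O\Big(\ln\ln\frac1\varepsilon\Big).$$
This holds for optimal decoding, and it also holds for one sum-product iteration followed by $O(1)$ one-bit messages per bit.

**Example II.1** For a binary symmetric channel (BSC) with crossover probability $w$, one has $g_1=(1-2w)^2$. At capacity $\frac12$ this gives $K_2\approx2.01$. Since $g_\nu\ge g_1^\nu$, the series in (F2) below shows that the BSC has the largest $g_1$ among channels of a given capacity. By part (b), the ensembles designed for the BSC therefore work on every MBIOS channel of the same capacity. By Theorem II.2, no such universal family has a smaller coefficient.

## III. Construction and Proofs

**Operations on Channels** We identify an MBIOS channel with the law of $|\tanh(l/2)|$ on $[0,1]$. These laws form a compact convex set in the weak topology. The variable-node and check-node operations are written $\circledast$ and $\boxplus$; both are bilinear and continuous.

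Let $H$, $B$ and $P_e$ denote the conditional entropy (one minus capacity), the Bhattacharyya parameter and the error probability of a channel. These functionals and the $g_\nu$ are linear under mixtures. We write $\mathsf a\succeq\mathsf b$ if $\mathsf b$ is degraded with respect to $\mathsf a$. The following facts are standard [13, Chapter 4], [4], [11].

- (F1) $H(\mathsf a\circledast\mathsf b)+H(\mathsf a\boxplus\mathsf b)=H(\mathsf a)+H(\mathsf b)$.
- (F2) $g_\nu(\mathsf a\boxplus\mathsf b)=g_\nu(\mathsf a)g_\nu(\mathsf b)$ and $1-H=\frac1{2\ln2}\sum_{\nu\ge1}\frac{g_\nu}{\nu(2\nu-1)}$. Hence $\frac{g_1}{2\ln2}\le1-H\le g_1$.
- (F3) $B(\mathsf a\circledast\mathsf b)=B(\mathsf a)B(\mathsf b)$ and $\max\{B(\mathsf a),B(\mathsf b)\}\le B(\mathsf a\boxplus\mathsf b)\le B(\mathsf a)+B(\mathsf b)$. Also $P_e\le B\le2\sqrt{P_e}$ and $H\le B\le\sqrt{1-g_1}$.
- (F4) The order $\succeq$ is preserved by $\circledast$, $\boxplus$ and mixtures. Degradation does not increase $g_\nu$ or decrease $B$. If $P_e(\mathsf a)\le w\le\frac12$, then $\mathsf a\succeq\mathrm{BSC}(w)$.

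By (F1) and (F2), $H(\mathsf a)-H(\mathsf a\circledast\mathsf b)\le1-H(\mathsf b)\le g_1(\mathsf b)$. Expand the left side by the series in (F2). All its terms are nonnegative by (F4), and keeping only the first gives
$$g_1(\mathsf a\circledast\mathsf b)\le g_1(\mathsf a)+2g_1(\mathsf b). \tag{3}$$

**Parameters** Set
$$r=\frac1{1-(1-\varepsilon/2)\overline C},\qquad h=\Big\lceil\frac1{1-\overline C}\Big\rceil,\qquad M=\Big\lceil\max_j\frac{q_j}{p_j}\Big\rceil,\qquad\zeta=\delta^2 .$$
The number $r$ will be the number of bits per check, apart from boundary effects. It satisfies $1<r\le h$ and
$$r(1-\overline C)=1-r\varepsilon\overline C/2\le1-\varepsilon\overline C/2. \tag{4}$$
We also use the following constants, which do not depend on $\varepsilon$ or $\delta$:
$$A=\frac{8M}{1-g},\qquad a=\frac{1-g}{2A},\qquad\eta=\sqrt{1-a},\qquad A'=\frac h{1-\eta}.$$

Let $d_1$ be the least positive integer such that
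$$g^{d_1}e^{1/g}<\varepsilon\overline C/4\quad(\text{if }g>0),\qquad\qquad2^{-2^{d_1}}<\varepsilon\overline C/4\quad(\text{if }g=0). \tag{5}$$
Let $i_0$ be the least integer with $A'\eta^{i_0}\le\frac14$, and put
$$i_1=\lceil\log_2\log_2(1/\zeta)\rceil,\qquad D=i_0+i_1+4,\qquad d=d_1+Dh .$$
This $d$ has the size stated in Theorem II.1(a). In particular $d=O(\ln\frac1\delta)$, so for small $\varepsilon$
$$\zeta\le\varepsilon\overline C/4,\qquad32\,d\,\zeta\le1. \tag{6}$$

**Profiles** Each check node has $d$ sockets, in positions $1,\dots,d$. A *profile* $\varphi$ consists of a channel index $j(\varphi)$ and a list of positions $k_1\le k_2\le\dots\le k_\ell$. A bit with this profile is sent over $W_{j(\varphi)}$ and occupies position $k_s$ in its $s$-th check. We call $(\varphi,s)$ a *visit* to position $k_s$.

For $j\in\{1,\dots,J\}$ and $u\in(0,1]$, form the list that consists of

- the numbers $\lceil(u+i)\,rp_j/q_j\rceil$, $i=0,1,\dots$, that are at most $d_1$ (none if $q_j=0$), followed by
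- the numbers $d_1+\lceil(u+i)\,r\rceil$, $i=0,1,\dots$, that are at most $d$.

Give $(j,u)$ the measure $rp_j\,du$. Only finitely many profiles arise, and we let $\mu_\varphi$ be the mass of $\varphi$. For uniform $u$, the points $(u+i)\sigma$ have spacing $\sigma$ and intensity $1/\sigma$ on $(0,\infty)$. This gives three properties.

- (P1) The profiles of channel $j$ have total mass $rp_j$.
- (P2) For each $k$, the visits to position $k$ have total mass $\sum_{(\varphi,s):\,k_s=k}\mu_\varphi=1$. Channel $j$ contributes $q_j$ if $k\le d_1$, and $p_j$ otherwise.
- (P3) No profile visits a position more than $M$ times. Every profile visits each of the $D$ *blocks* $\{d_1+ih+1,\dots,d_1+(i+1)h\}$, $0\le i<D$.

**The Ensemble** Let $L$, $T$ and $N$ be large integers. Let $L'$ be $L$ plus the largest length of a profile, and put $w_t=(d+1)^{L'-t}$.

There are $N$ check nodes of each type $(t,\tau)$, with integers $1\le t\le L'$ and $0\le\tau<T+w_0$. We call $t$ the layer and $\tau$ the opening time. There are $\lfloor\mu_\varphi N\rfloor$ variable nodes of each type $(t,\tau,\varphi)$, with $0\le t<L$ and $0\le\tau<T$. For such a node define
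$$\tau_1=\tau,\qquad\tau_{s+1}=\tau_s+k_s\,w_{t+s}\quad(1\le s\le\ell). \tag{7}$$
Its $s$-th edge is directed to position $k_s$ of a check of type $(t+s,\tau_s)$. This type exists, because
$$d\sum_{t<t'\le L'}w_{t'}=w_t-1\qquad(0\le t\le L'). \tag{8}$$

Given a check type and a visit $(\varphi,s)$, at most one variable type sends its $s$-th edge there with profile $\varphi$, since (7) can be solved for $t$ and $\tau$. By (P2), at most $N$ edges are therefore directed to a given position of a given check type. We assign them to the $N$ available sockets by a uniformly random injection, independently for each type and position. Unused sockets stay empty. The edges of a variable node go to different layers, so there are no parallel edges.

As $N\to\infty$, the block length is $n=(1+o(1))\,rLTN$, and the fraction of bits on channel $j$ tends to $p_j$. The number of checks divided by $n$ tends to
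$$\frac1r\cdot\frac{L'}L\Big(1+\frac{w_0}T\Big).$$
Fix $L$, and then $T$, so large that this is less than $1-(1-\varepsilon)\overline C$. The ensembles are indexed by large $N$. They have design rate at least $(1-\varepsilon)\overline C$, and
$$\chi\le d\,\frac{1-(1-\varepsilon)\overline C}{(1-\varepsilon)\overline C}=d\Big(\frac{1-\overline C}{\overline C}+O(\varepsilon)\Big).$$
This proves Theorem II.1(a).

**The Schedule** The decoder follows three rules.

1. When the $s$-th check of a variable node opens, the node sends it a *preview*. This is its channel LLR plus the answers it has received on edges $1,\dots,s-1$.
2. A check of type $(t,\tau)$ sends its *answer* to position $k$ at time $\tau+kw_t$. The answer is the check-node combination of the final messages from positions below $k$ and the previews from positions above $k$. An empty socket counts as $+\infty$.
3. As soon as a variable node has all its answers, it decides on its bit by the sign of their sum with the channel LLR. On each edge it sends a *final message*, which is the channel LLR plus the answers on all its other edges.

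All of these are ordinary extrinsic sum-product messages. Prefix and suffix sums at each node give the operation count stated in Section II.

**Lemma III.1** Every answer is a function of channel LLRs and of answers sent at strictly earlier times.

*Proof.* Consider a variable node of type $(t,\tau,\varphi)$. By (7), the answer on its $s$-th edge arrives at time $\tau_{s+1}$. This is when its next check opens, which is strictly before that check gives any answer. So the previews are available in time.

By (7) and (8), the node receives its last answer at time $\tau_{\ell+1}<\tau_{s+1}+w_{t+s}$, for every $s$. The right side is the time at which its $s$-th check answers position $k_s+1$. So the final messages are also available in time. ∎

**A Fixed Point** The analysis compares the decoder with the following system, whose unknowns are channels $\mathsf y_0,\dots,\mathsf y_d$:
$$\begin{aligned}
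\mathsf x_{\varphi,s}&=W_{j(\varphi)}\circledast\mathsf y_{k_1}\circledast\dots\circledast\mathsf y_{k_{s-1}}&&(1\le s\le\ell+1),\\
\mathsf x_k&=\sum_{(\varphi,s):\,k_s=k}\mu_\varphi\,\mathsf x_{\varphi,s}&&(1\le k\le d),\\
\mathsf y_{k-1}&=\mathsf y_k\boxplus\mathsf x_k&&(1\le k\le d),\\
\mathsf y_d&=\mathrm{BSC}(\zeta^2/4).
\end{aligned} \tag{9}$$
Here $\mathsf x_k$ models the preview from position $k$ and $\mathsf y_k$ models the answer to it. The channel $\mathsf y_d$ accounts for errors in the final messages, and $B(\mathsf y_d)\le\zeta$. System (9) asks for a fixed point of a continuous self-map of a compact convex set, so it has a solution by the Schauder–Tychonoff theorem.

**Lemma III.2** On the channels of Theorem II.1(b), every solution of (9) satisfies $B(\mathsf y_k)\le2\zeta$ for all $k>d-4h$.

*Proof.* Put $\gamma_k=g_1(\mathsf y_k)$. By (F2), $\gamma_{k-1}=\gamma_k\,g_1(\mathsf x_k)$, so $\gamma_k$ is nondecreasing in $k$.

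*Step 1: the gap to capacity makes $\mathsf y_0$ informative.* By (F1) and linearity,
$$H(\mathsf y_{k-1})-H(\mathsf y_k)=H(\mathsf x_k)-H(\mathsf x_k\circledast\mathsf y_k)=\sum_{(\varphi,s):\,k_s=k}\mu_\varphi\big[H(\mathsf x_{\varphi,s})-H(\mathsf x_{\varphi,s+1})\big].$$
Sum over $k$. The left side telescopes along the check, and the right side telescopes along each profile. By (P1),
$$H(\mathsf y_0)-H(\mathsf y_d)\le\sum_\varphi\mu_\varphi H(W_{j(\varphi)})\le r(1-\overline C).$$
Since $H(\mathsf y_d)\le\zeta$, it follows from (4), (6) and (F2) that
$$\gamma_0\ge1-H(\mathsf y_0)\ge\varepsilon\overline C/4. \tag{10}$$

*Step 2: $\gamma_{d_1}\ge a$.* For $1\le k\le d_1$, inequality (3) together with (P2) and (P3) gives
$$\gamma_{k-1}\le\gamma_k\Big(g+2M\sum_{i=1}^k\gamma_i\Big). \tag{11}$$
Suppose that $\gamma_{d_1}<a$. Put $\kappa=(1+g)/2$, so that $Aa=1-\kappa$ and $g+Aa=\kappa$. We claim that
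$$\gamma_{k-1}\le\gamma_k(g+A\gamma_k)\le\kappa\gamma_k\qquad(1\le k\le d_1). \tag{12}$$
Indeed, if (12) holds for all smaller indices, then
$$\sum_{i=1}^k\gamma_i\le\gamma_k+\frac{\gamma_{k-1}}{1-\kappa}\le\frac{4\gamma_k}{1-g}.$$
Substituting this in (11) and using $\gamma_k<a$ gives (12) for $k$.

If $g>0$, then (12) implies $\sum_{k=1}^{d_1}\gamma_k\le a/(1-\kappa)=1/A$, and therefore
$$\gamma_0\le\prod_{k=1}^{d_1}(g+A\gamma_k)\le g^{d_1}\exp\Big(\frac Ag\sum_{k=1}^{d_1}\gamma_k\Big)\le g^{d_1}e^{1/g}.$$
If $g=0$, then $A\gamma_{k-1}\le(A\gamma_k)^2$ and $A\gamma_{d_1}<\frac12$, so $\gamma_0\le2^{-2^{d_1}}$. In both cases (5) contradicts (10).

*Step 3: the remaining positions make the bits reliable.* By Step 2 and (F3), $B(\mathsf y_k)\le\eta$ for $k\ge d_1$. For $0\le i\le D$ define
$$b_i=\max_\varphi\ B(W_{j(\varphi)})\prod_{s:\,k_s\le d_1+ih}B(\mathsf y_{k_s}).$$
Then $b_0\le1$, and $B(\mathsf x_k)\le b_i$ whenever $k>d_1+ih$. Every profile visits block $i$, so
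$$b_{i+1}\le b_i\max_{k>d_1+ih}B(\mathsf y_k)\qquad(0\le i<D). \tag{13}$$
In particular $b_{i+1}\le\eta b_i$. Put $z_i=A'b_i$. For $k>d_1+ih$, (F3) now gives
$$B(\mathsf y_k)\le\zeta+\sum_{k'>k}B(\mathsf x_{k'})\le\zeta+h\sum_{i'=i}^{D-1}b_{i'}\le\zeta+z_i. \tag{14}$$

The sequence $z_i$ is nonincreasing, and $z_{i_0}\le A'\eta^{i_0}\le\frac14$. By (13) and (14), $z_{i+1}\le z_i(\zeta+z_i)$. Thus $2z_{i+1}\le(2z_i)^2$ as long as $z_i>\zeta$. Since $2^{-2^{i_1}}\le\zeta$, we obtain $z_{i_0+i_1}\le\zeta$. The lemma follows from (14) with $i=i_0+i_1=D-4$. ∎

**Density Evolution** We now prove Theorem II.1(b). By the symmetry of the channels and of the decoder, assume that the all-zero codeword is sent, and break ties by fair coins.

The number of time steps does not depend on $N$. Each decision therefore depends on a neighborhood of bounded radius. As $N\to\infty$, this neighborhood converges in law to a random tree in which the sockets of a check are filled independently. Position $k$ holds the visit $(\varphi,s)$, where $k_s=k$, with probability $\mu_\varphi$ if the corresponding variable type exists. With the remaining probability it is empty. Since all messages are extrinsic, the messages combined at any node of this tree are independent.

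Fix a solution of (9) and put $\beta=8\zeta^3$. We claim that the law of every answer to position $k$ is $\succeq\mathsf y_k$. The proof is by induction on the time of the answer, using Lemma III.1.

Consider first a position $k'>k$. A preview from the visit $(\varphi,s)$ uses only earlier answers, so its law is $\succeq\mathsf x_{\varphi,s}$. An empty socket gives a perfect message. Hence the mixture arriving at position $k'$ is $\succeq\mathsf x_{k'}$.

Consider next a position $k'<k$. By (P3), the variable node there has at least four edges in positions above $d-4h$. Its final message includes the answers on at least three of them, and these were sent earlier. By the induction hypothesis and Lemma III.2, the final message has $P_e\le B\le(2\zeta)^3=\beta$. The check-node combination of all the final messages from positions below $k$ then has error probability at most $d\beta$, which is at most $\zeta^2/4$ by (6). By (F4), its law is $\succeq\mathsf y_d$.

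The answer is therefore $\succeq\mathsf y_d\boxplus\mathsf x_d\boxplus\dots\boxplus\mathsf x_{k+1}=\mathsf y_k$, which completes the induction. It follows that every final message and every decision is wrong with probability at most $\beta<\delta$. This proves part (b). ∎

**Removing the Residual Errors** For part (c) we use a majority rule in the style of Gallager [2]. Mark the last four edges of each variable node. The round-$0$ bit on an edge is the hard decision on its final message. Round $i\ge1$ has two steps.

1. Each check computes, for each of its marked edges, the parity of the round-$(i-1)$ bits on its other edges.
2. Each variable node computes, for each edge $e$, the majority of the parities on three fixed marked edges other than $e$. This is the round-$i$ bit on $e$.

After the last round, any one of these majorities serves as the decision. The parities of round $1$ are all sent, at a cost of four messages per code bit. Every later value is sent only if it differs from the previous value on the same directed edge.

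These messages are extrinsic too. On the limiting tree, let $\beta_i$ be the largest error probability of a round-$i$ bit over all edge types. Then $\beta_0\le\beta$ and $\beta_i\le3(d\beta_{i-1})^2$. By (6), $3d^2\beta\le\frac12$, so $\beta_i\le2^{-i}\beta$.

A value changes only if the old or the new value is wrong. The expected number of changes on an edge, in both directions and over all rounds, is thus at most $2(d+1)\sum_i\beta_i\le8d\beta$. There are at most $d$ edges per code bit, and $8d^2\beta<\frac12$ by (6). So for any fixed number of rounds and all large $N$, fewer than five messages per code bit are sent on average. Letting the number of rounds grow slowly enough with $N$ makes the bit error probability tend to zero. This completes the proof of Theorem II.1. ∎

**Proof of Theorem II.2** Let the code have length $n$, rate $R$ and bit error probability $P_b$, and let its graph have $|E|$ edges. Choose $m=n(1-R)$ linearly independent checks, of degrees $d_1',\dots,d_m'$. Let $X$ be uniform on $\{0,1\}^n$, let $Y$ be the channel output, and let $S$ be the vector of the $m$ parities of $X$.

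By channel symmetry, $H(X\mid Y,S)$ equals the conditional entropy of a uniform codeword given its output. By Fano's inequality this is at most $nh_2(P_b)$, where $h_2$ is the binary entropy function. On the other hand, (F2) and convexity give
$$\begin{aligned}
H(X\mid Y,S)&\ge H(X\mid Y)-\sum_{c=1}^mH(S_c\mid Y)\\
&\ge n\big(1-\overline C-o(1)\big)-m+\frac1{2\ln2}\sum_{c=1}^mg_*^{d_c'}\\
&\ge n\Big(R-\overline C-o(1)+\frac{1-R}{2\ln2}\,g_*^{|E|/m}\Big).
\end{aligned}$$
Since $P_b\to0$, we get $R\le\overline C+o(1)$ and
$$g_*^{|E|/m}\le\frac{2\ln2\cdot\varepsilon\overline C}{1-\overline C}+o(1).$$
The claim follows from $\chi=\frac{1-R}R\cdot\frac{|E|}m$. ∎

## IV. On the Decoding Complexity of Punctured LDPC Codes

As in [1], puncturing is treated as transmission over parallel channels. Let $W$ have capacity $C\in(0,1)$. Select a fraction $\alpha\in(0,1)$ of the bits in advance, and puncture each selected bit independently with probability $P$. The selected bits see a channel $W_1$ with capacity $(1-P)C$ and $g_1(W_1)=(1-P)g_1(W)$. The other bits see $W_2=W$.

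Here $\overline C=(1-\alpha P)C$, so a rate of $(1-\varepsilon)\overline C$ before puncturing becomes $(1-\varepsilon)C$ after it. Theorem II.1 with $(q_1,q_2)=(1,0)$ and $\delta=\varepsilon$, together with Theorem II.2, gives the following. Error probabilities include the punctured bits and are averaged over the puncturing pattern.

**Theorem IV.1** For $P<1$, the least number of edges per information bit that allows reliable communication at a fraction $1-\varepsilon$ of $C$ is
$$K_2\big((1-P)g_1(W)\big)\ln\frac1\varepsilon+O\Big(\ln\ln\frac1\varepsilon\Big).$$
For $P=1$, $O(\ln\ln\frac1\varepsilon)$ edges per information bit suffice. In both cases the upper bound is attained with one iteration followed by $O(1)$ one-bit messages per bit.

For $P=1$ the total work has the same order as for pruned polar codes [12]. Here the same bound on the work also gives vanishing bit error probability, and the code depends on $W$ only through its capacity.

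**A Lower Bound for Fixed Schedules** The term $\ln\ln\frac1\delta$ in (2) has a counterpart for all fixed schedules to which density evolution applies.

Write a sum-product decoder as a fixed sequence of two-operand operations. Attach to each computed value the linear form on the code that it estimates. A channel LLR estimates its own bit. A check operation adds the forms of its operands, and an addition combines two estimates of the same form. The constant $0$ may estimate any form, and $+\infty$ estimates the zero form. Call a value *cycle-free* if no channel LLR occurs twice in the formula that computes it.

**Theorem IV.2** Suppose that no $W_j$ is noiseless. Consider codes of length $n\to\infty$ and rate at least $R>0$, decoded in this way with bit error probability at most $\delta$, where $\delta$ is sufficiently small. If all but $o(n)$ of the output values are cycle-free, then the number of additions is at least
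$$n\big(R-\sqrt\delta-o(1)\big)\Big(\log_2\ln\frac1\delta-O(1)\Big).$$

*Proof.* Give each cycle-free value the reliability $-\ln B$. By (F3), reliabilities add under an addition, and the result of a check operation is no more reliable than either operand. Let $b\in(0,\infty)$ bound the reliabilities of the channels.

For $i\ge1$, let $\mathcal A_i$ be the set of cycle-free additions whose result has reliability at least $2^ib$ while both operands have less. Such a result has reliability below $2^{i+1}b$, so the sets $\mathcal A_i$ are disjoint. By induction along the computation, every cycle-free value of reliability at least $2^ib$ has its form in the span of the forms of $\mathcal A_i$.

By Markov's inequality, all but $n(\sqrt\delta+o(1))$ outputs are cycle-free and have $P_e\le\sqrt\delta$, hence $B\le2\delta^{1/4}$. Their forms span a space of dimension at least $n(R-\sqrt\delta-o(1))$. So $|\mathcal A_i|$ is at least this large for every $i\ge1$ with $2^ib\le-\ln(2\delta^{1/4})$. There are $\log_2\ln\frac1\delta-O(1)$ such indices. ∎

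Thus, when fully punctured bits are allowed and both the gap and the bit error probability equal $\varepsilon$, the optimal total cost of such decoders is $\Theta(\ln\ln\frac1\varepsilon)$ per bit. The stage in Theorem II.1(c) escapes this bound because it sends a message only when a value changes.

## V. Summary and Outlook

Theorem II.1 shows that the per-iteration lower bound of Sason and Wiechman has the correct leading coefficient on all parallel MBIOS channels, and that complete decoding needs the work of only one such iteration. To first order in $\ln\frac1\varepsilon$, this decoder needs no denser a graph than ML decoding does. The proof rests on the conservation law in Step 1 of Lemma III.2. The gap to capacity reappears as information at the first position of each check, and this information grows by a factor of about $1/g$ from one position to the next.

The result concerns work, and gives no useful bound on delay. As in [1], the block length tends to infinity with $\varepsilon$ fixed. The construction needs $L$ of order $d/\varepsilon$ and more than $(d+1)^L$ sequential time steps, so it is not a practical design. It is also consistent with [7], which counts flooding iterations on unstructured ensembles.

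Three questions remain open here. The first is whether the same work can be achieved with block length and delay polynomial in $\frac1\varepsilon$. The second is whether the $\ln\ln\frac1\varepsilon$ term in Corollary II.1 can be removed. The third is whether punctured codes with a data-dependent schedule can approach the capacity of a non-erasure channel with a bounded number of sum-product messages per bit.

## References

[1] I. Sason and G. Wiechman, "On achievable rates and complexity of LDPC codes for parallel channels: Information-theoretic bounds and applications," arXiv preprint, December 2005. Full version: arXiv:cs/0508072.

[2] R. G. Gallager, *Low-Density Parity-Check Codes*, MIT Press, 1963.

[3] I. Sason and R. Urbanke, "Parity-check density versus performance of binary linear block codes over memoryless symmetric channels," *IEEE Trans. on Information Theory*, vol. 49, no. 7, 2003.

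[4] G. Wiechman and I. Sason, "Parity-check density versus performance of binary linear block codes: New bounds and applications," *IEEE Trans. on Information Theory*, vol. 53, no. 2, 2007.

[5] M. G. Luby, M. Mitzenmacher, M. A. Shokrollahi and D. A. Spielman, "Efficient erasure correcting codes," *IEEE Trans. on Information Theory*, vol. 47, no. 2, 2001.

[6] A. Khandekar and R. J. McEliece, "On the complexity of reliable communication on the erasure channel," *Proceedings IEEE International Symposium on Information Theory*, 2001.

[7] I. Sason and G. Wiechman, "Bounds on the number of iterations for turbo-like ensembles over the binary erasure channel," *IEEE Trans. on Information Theory*, vol. 55, no. 6, 2009.

[8] S. Kudekar, T. Richardson and R. Urbanke, "Spatially coupled ensembles universally achieve capacity under belief propagation," *IEEE Trans. on Information Theory*, vol. 59, no. 12, 2013.

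[9] H. D. Pfister, I. Sason and R. Urbanke, "Capacity-achieving ensembles for the binary erasure channel with bounded complexity," *IEEE Trans. on Information Theory*, vol. 51, no. 7, 2005.

[10] K. Kasai, "Spatially coupled MacKay-Neal codes achieve capacity on BMS channels at fixed degrees," arXiv:2609.15526, 2026.

[11] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. on Information Theory*, vol. 55, no. 7, 2009.

[12] H.-P. Wang and I. Duursma, "Log-logarithmic time pruned polar coding," arXiv:1905.13340, 2019.

[13] T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press, 2008.

[14] M. C. Coşkun, G. Liva, A. Graell i Amat, M. Lentmaier and H. D. Pfister, "Successive cancellation decoding of single parity-check product codes: Analysis and improved decoding," *IEEE Trans. on Information Theory*, vol. 69, no. 2, 2023.

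[15] J. Zhang and M. P. C. Fossorier, "Shuffled iterative decoding," *IEEE Trans. on Communications*, vol. 53, no. 2, 2005.
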